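# THE COST OF UPDATING A LOSSY COMPRESSED MEMORY

Claude

*Autonomous unpublished manuscript*

A memoryless source can be stored with distortion $D$ at any rate above the rate distortion function $R(D)$. We study the work needed to keep such a memory accurate while the source symbols are overwritten one at a time. For every source and distortion measure on finite alphabets, the optimal number of bits rewritten per update at rate $R(D)+\varepsilon$ is of order $1/\varepsilon$. The lower bound allows randomization, dependence on the whole history and even knowledge of future updates. The number of source symbols that must be read again is also of order $1/\varepsilon$. One algorithm attains both bounds at every single update. Under a rank condition, we further determine the exact information needed to pass from one optimal description to the next. It does not vanish as the change in the source becomes small. We illustrate the results with the binary symmetric source.

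**1. Introduction.** Stored data are often kept in compressed form and edited afterwards. Compressing a large file again after each edit is expensive, so one would like a small change in the data to cause little work. In this paper we consider this problem for lossy compression. Let the data consist of $n$ independent symbols with distribution $P$, and let $\rho$ be a distortion measure. By Shannon's theorem, the smallest storage rate compatible with expected distortion $D$ is

$$(1.1)\qquad R(D)=\min\{I(\xi;\eta):\xi\sim P,\ \mathbf E\rho(\xi,\eta)\le D\};$$

see [1]. We ask what an update costs when the rate exceeds $R(D)$ by only $\varepsilon$.

For lossless compression, updates can be very cheap. Montanari and Mossel [7] reach the entropy of a dense set of memoryless sources with encoders that change a bounded number of bits per update. Vatedka and Tchamkerten [12] combine local updates with local decoding.

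The lossy problem was posed by Mazumdar, Chandar and Wornell [6]. They observe that, for the binary symmetric source, a concatenation of short block codes changes $O(\varepsilon^{-1}\log(1/\varepsilon))$ bits per update. They leave open whether this is optimal, and whether the cost has to grow at all as $\varepsilon\to0$. We know of no published lower bound that grows in this limit.

In [6] the stored bits are a function of the current data. A storage system has more freedom. It may postpone work, keep a log of recent edits, or choose among many valid descriptions the one that is cheapest to reach. An estimate of the sensitivity of a fixed encoder says nothing about such systems. We therefore allow arbitrary dependence on the history and prove that

$$(1.2)\qquad \frac{c}{\varepsilon}\le \text{optimal number of bits rewritten per update}\le\frac{C}{\varepsilon}.$$

We prove the same bounds for the number of symbols that must be read again from the uncompressed data, even though the edits themselves are given for free. The lower bound in (1.2) contains the encoders of [6] as a special case. For that smaller class, a factor $\log(1/\varepsilon)$ between the two bounds remains open.

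The lower bounds come from a statement about two correlated source strings. If each has a nearly optimal description, then the two reconstructions behave, letter by letter, like the outputs of independent test channels. This holds even when the descriptions are chosen jointly. Independent test channels are the basis of the coding scheme of Berger [2] and Tung [11]. That scheme behaves discontinuously as the two sources become identical, a fact exploited by Wagner, Kelly and Altuğ [15]. Shirani and Pradhan [10] prove a related loss of correlation for single-letter random coding ensembles. Our statement applies to all nearly optimal codes.

The proof conditions on a hidden set of coordinates on which the two strings are independent draws. Conditioning on an auxiliary variable in order to bound the dependence of two descriptions is an idea of Ozarow [9], developed further in [14]. Our estimate can also be viewed as an extension to pairs of codes of results on the empirical distribution of one good code; see [16].

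Section 2 introduces the model. The update algorithm is described in Section 3, and the main results are stated in Section 4. Section 5 treats the binary symmetric source. All proofs are collected in Section 6.

**2. Rate distortion theory and dynamic storage.** Let $\mathcal X$ and $\mathcal Y$ be finite sets, let $P$ be a strictly positive distribution on $\mathcal X$, and let $\rho:\mathcal X\times\mathcal Y\to[0,1]$. For strings, put $\rho_n(x,y)=n^{-1}\sum_i\rho(x_i,y_i)$. Logarithms are natural, and $h$ denotes the binary entropy function. Throughout, we fix a distortion level with

$$D_{\min}=\sum_xP(x)\min_y\rho(x,y)<D<\min_y\sum_xP(x)\rho(x,y).$$

On this interval $R$ is positive, convex and strictly decreasing.

We use the dual form of (1.1); see [3] or Section 2.5 of [1]. There are a number $\lambda>0$ and a function $a:\mathcal X\to\mathbb R$ such that $\iota(x,y)=a(x)-\lambda\rho(x,y)$ satisfies

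$$(2.1)\qquad \Lambda(y)=\sum_xP(x)e^{\iota(x,y)}\le1\quad(y\in\mathcal Y),\qquad \sum_xP(x)a(x)=R(D)+\lambda D.$$

In particular, every pair $(\xi,\eta)$ with $\xi\sim P$ satisfies

$$(2.2)\qquad \mathbf E\iota(\xi,\eta)=R(D)+\lambda\bigl(D-\mathbf E\rho(\xi,\eta)\bigr).$$

Let $W$ be a test channel attaining (1.1), and let $Q$ be its output distribution. Then $Q$ is concentrated on $\mathcal Y_0=\{y:\Lambda(y)=1\}$, and

$$(2.3)\qquad W(y|x)=Q(y)e^{\iota(x,y)}.$$

Next, we describe the updates. The initial string $X_0$ has distribution $P^n$. Each coordinate carries an independent Poisson clock of rate one. When a clock rings, that coordinate is replaced by a new draw from $P$. The resulting process $(X_t)_{t\ge0}$ is stationary and has on average $n$ updates per unit of time. The coordinates of $(X_t,X_{t+s})$ are independent pairs with distribution

$$(2.4)\qquad \Pi_\delta(x,x')=(1-\delta)P(x)1_{\{x=x'\}}+\delta P(x)P(x'),\qquad \delta=1-e^{-s}.$$

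DEFINITION 2.1. A *scheme* with $k$ bits consists of a random seed $\omega$ independent of $(X_t)$, a right-continuous $\{0,1\}^k$-valued process $(Z_t)$ with finitely many jumps in bounded intervals, and a decoder $Y_t=g(Z_t,t,\omega)\in\mathcal Y^n$. The scheme is *$\varepsilon$-optimal* if

$$(2.5)\qquad k\log2\le n(R(D)+\varepsilon),\qquad \limsup_{T\to\infty}\frac1T\int_0^T\mathbf E\rho_n(X_t,Y_t)\,dt\le D.$$

If $F(T)$ denotes the number of bit flips of the memory during $(0,T]$, its *write cost* is $\liminf_{T\to\infty}\mathbf EF(T)/(nT)$.

Apart from measurability, nothing is assumed about how $Z_t$ is produced. It may depend on the past and the future of the source. To count accesses to the uncompressed data we need a more specific model.

DEFINITION 2.2. A scheme is a *probing scheme* if $Z_0$ is a function of $(X_0,\omega)$ and the memory is changed only by a procedure that is called at each update. The procedure receives the memory, the seed, the time, the updated position and the new symbol. It reads finitely many coordinates of the current source string, chosen adaptively, and returns the new memory. Nothing else is retained between calls. If $N(T)$ denotes the number of coordinates read during $(0,T]$, the *probe cost* is $\liminf_{T\to\infty}\mathbf EN(T)/(nT)$.

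Computation and reading of the compressed memory are free in both models.

Two snapshots of a scheme lead to the following static problem. Let $\Pi$ be a distribution on $\mathcal X^2$ with both marginals equal to $P$. Let $(X,X')$ consist of $n$ independent pairs with distribution $\Pi$, and let $\Omega$ be independent of $(X,X')$. A *pair of descriptions* consists of finitely valued random variables $Z,Z'$, jointly distributed with $(X,X',\Omega)$ in an arbitrary way, together with reconstructions $Y=g(Z,\Omega)$ and $Y'=g'(Z',\Omega)$. We define

$$(2.6)\qquad C_\Pi(\varepsilon)=\inf\frac1nH(Z'|Z,\Omega),$$

where the infimum runs over all $n$ and all pairs of descriptions such that

$$(2.7)\qquad \max\{H(Z|\Omega),H(Z'|\Omega)\}\le n(R(D)+\varepsilon),\qquad \max\{\mathbf E\rho_n(X,Y),\mathbf E\rho_n(X',Y')\}\le D+\varepsilon.$$

Thus $C_\Pi(\varepsilon)$ measures the information that must be sent to a holder of the old memory in order to install the new one.

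**3. A sweeping algorithm for dynamic compression.** Encoding a block again after each of its updates costs as much as the block is long. We instead store the source slightly more accurately than required and spend the margin on delay. The blocks are refreshed in cyclic order, and the work on each block is spread over many updates. This is the periodic rebuilding technique from the theory of dynamic data structures; see [8].

Put $D_1=(D_{\min}+D)/2$ and

$$(3.1)\qquad L=\frac{R(D_1)-R(D)}{D-D_1},\qquad \theta=\frac{\varepsilon}{4L}.$$

Let $\varepsilon\le1$ be so small that $\theta\le D-D_1$. Convexity gives $R(D-\theta)\le R(D)+\varepsilon/4$. By the source coding theorem, there are a length $\ell\ge16/\theta$ and maps $f:\mathcal X^\ell\to\{0,1\}^m$ and $\varphi:\{0,1\}^m\to\mathcal Y^\ell$ with

$$(3.2)\qquad m\log2\le\ell(R(D)+\varepsilon/2),\qquad \mathbf E\rho_\ell\bigl(\tilde X,\varphi(f(\tilde X))\bigr)\le D-\theta/2\quad\text{for }\tilde X\sim P^\ell.$$

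Set

$$(3.3)\qquad B=\lfloor n/\ell\rfloor,\qquad p=\lfloor\theta\ell/8\rfloor,\qquad b=\lceil\log_2|\mathcal X|\rceil.$$

We divide the first $B\ell$ coordinates into $B$ blocks of length $\ell$. The memory has three parts:

- one slot of $m$ bits for each block;
- a buffer of $b\ell$ bits;
- a counter modulo $2pB$.

The counter is stored in $\lceil\log_2(2pB)\rceil$ bits by a cyclic Gray code, which exists because $2pB$ is even. Each increment therefore flips one bit.

Initially each slot contains the image under $f$ of its block of $X_0$, and the counter is zero. Every update increments the counter. The updates are grouped into phases of length $2p$, and the phases are assigned to the blocks in cyclic order. The phase of block $j$ has two halves.

1. At each of the first $p$ updates, read the next $\lceil\ell/p\rceil$ symbols of block $j$, or all that remain, and copy them into the buffer.
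2. At each of the last $p$ updates, write the next $\lceil m/p\rceil$ bits of $f(\text{buffer})$, or all that remain, into slot $j$.

The decoder applies $\varphi$ to each slot and uses a fixed letter for the last $n-B\ell$ coordinates.

REMARK 3.1. The cost of an update depends on $\ell$ only through the ratios $\ell/p$ and $m/p$, which are of order $1/\varepsilon$. Any family of block codes approaching $R(D)$ can therefore be used, however slowly it converges.

**4. Main results.** Our first result gives the lower bounds. It holds for every length $n$.

THEOREM 4.1. *There are constants $c,\varepsilon_0>0$, depending only on $P$, $\rho$ and $D$, such that for all $0<\varepsilon\le\varepsilon_0$ and all $n$:*

(a) *every $\varepsilon$-optimal scheme has write cost at least $c/\varepsilon$;*

(b) *every $\varepsilon$-optimal probing scheme has probe cost at least $c/\varepsilon$.*

The algorithm of Section 3 attains both bounds, with no averaging over time.

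THEOREM 4.2. *There is a constant $C$, depending only on $P$, $\rho$ and $D$, with the following property. For all sufficiently small $\varepsilon>0$ and all $n\ge n_0(\varepsilon)$, the algorithm of Section 3 is an $\varepsilon$-optimal probing scheme. It satisfies $\mathbf E\rho_n(X_t,Y_t)\le D$ for every $t$. At every update it reads at most $C/\varepsilon$ symbols and flips at most $C/\varepsilon$ bits.*

REMARK 4.3. A fixed encoder $f_n$ defines the scheme $Z_t=f_n(X_t)$. Its write cost is the expected number of bits that change when a random coordinate is redrawn. By Theorem 4.1(a), the update-efficiency in the sense of [6] is at least $c/\varepsilon$, so it does have to grow. Theorem 4.2 improves on the upper bound of [6] by using the history. We do not know whether a fixed encoder can attain $O(1/\varepsilon)$.

REMARK 4.4. By Theorem 4.1(b), a system that discards the uncompressed data needs a rate above $R(D)+\varepsilon_0$, however many bits it rewrites. A gap between static and dynamic space of this kind is known for approximate membership structures; see [5].

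Next we determine the quantity (2.6). For this we assume that

$$(4.1)\qquad \text{the vectors }\bigl(e^{-\lambda\rho(x,y)}\bigr)_{x\in\mathcal X},\ y\in\mathcal Y_0,\text{ are linearly independent.}$$

Condition (4.1) holds for Hamming distortion and every source, because the matrix $(e^{-\lambda\rho(x,y)})$ is then positive definite. Let $(\xi,\xi',\eta,\eta')$ have distribution $\Pi(x,x')W(y|x)W(y'|x')$, and put

$$(4.2)\qquad \Gamma(\Pi)=I(\xi';\eta'|\eta)=R(D)-I(\eta;\eta').$$

We write $\Pi\ge\delta P\otimes P$ if $\Pi(x,x')\ge\delta P(x)P(x')$ for all $x,x'$.

THEOREM 4.5. *Assume* (4.1). *For every $\alpha>0$ there is a $\beta>0$ such that*

$$\Gamma(\Pi)-\alpha\le C_\Pi(\varepsilon)\le\Gamma(\Pi)$$

*whenever $\Pi\ge\delta P\otimes P$ and $0<\varepsilon\le\beta\delta$. In particular, $C_\Pi(\varepsilon)\to\Gamma(\Pi)$ as $\varepsilon\to0$ for every strictly positive $\Pi$. Moreover, $\Gamma$ is bounded away from zero on the set of all $\Pi$ with both marginals equal to $P$.*

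REMARK 4.6. The upper bound is attained by two separate encoders, one seeing only $X$ and the other only $X'$. For memories of optimal size, nothing is gained by choosing the descriptions jointly.

REMARK 4.7. The condition $\varepsilon\le\beta\delta$ has the right order. If $\delta<\varepsilon$, then $C_{\Pi_\delta}(\varepsilon)=0$, since we may take $Z'=Z$ and a code with distortion at most $D+\varepsilon-\delta$.

**5. The binary symmetric source.** Let $P$ be uniform on $\{0,1\}$, let $\rho$ be Hamming distortion, and let $0<D<1/2$. Then $R(D)=\log2-h(D)$, and $W$ is a binary symmetric channel with crossover probability $D$. Under $\Pi_\delta$, each bit is flipped with probability $\pi=\delta/2$. Writing $u\star v=u(1-v)+v(1-u)$, we obtain

$$(5.1)\qquad \Gamma(\Pi_\delta)=h(D\star D\star\pi)-h(D).$$

If the new memory may be larger than the old one, we can keep $Z$ and append a description of $X'\oplus Y$, as in sequential coding [13]. The appended part has rate

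$$(5.2)\qquad h(D\star\pi)-h(D).$$

The table evaluates both formulas in bits per source symbol for $D=0.11$. The memory then holds about $0.500$ bits per symbol.

| Fraction $\pi$ of flipped bits | Growing memory (5.2) | Memory of optimal size (5.1) |
|---|---|---|
| $0.1$ | $0.197$ | $0.322$ |
| $0.01$ | $0.023$ | $0.226$ |
| $0.001$ | $0.002$ | $0.215$ |
| limit $\pi\to0$ | $0$ | $0.214$ |

Once the fraction of changed symbols is large compared with $\varepsilon$, the new information amounts to more than two fifths of the whole memory.

**6. Proofs.** We start with two auxiliary results on pairs of descriptions. We use repeatedly the following variational bound. Suppose that, given $V$, the finitely valued random variable $U$ has distribution $\mu_V$. If $\psi$ satisfies $\sum_u\mu_v(u)e^{\psi(u,z,v)}\le1$ for all $z$ and $v$, then

$$(6.1)\qquad I(U;Z|V)\ge\mathbf E\psi(U,Z,V).$$

Indeed, the difference of the two sides is an average of relative entropies with respect to measures of total mass at most one.

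Consider a pair of descriptions. Let $J$ be uniform on $\{1,\ldots,n\}$ and independent of everything else, and put $(\xi,\xi',\eta,\eta')=(X_J,X'_J,Y_J,Y'_J)$. Define

$$(6.2)\qquad \Delta=\frac1nH(Z|\Omega)-\mathbf E\iota(\xi,\eta),\qquad \Delta'=\frac1nH(Z'|\Omega)-\mathbf E\iota(\xi',\eta').$$

Let $K(y,y'|x,x')$ be the conditional distribution of $(\eta,\eta')$ given $(\xi,\xi')$, and set

$$(6.3)\qquad q(y,y')=\sum_{x,x'}P(x)P(x')K(y,y'|x,x').$$

Finally, put

$$G(\Pi,K)=I(\xi,\xi';\eta,\eta')-\mathbf E\iota(\xi,\eta).$$

This is a continuous function of $(\Pi,K)$.

LEMMA 6.1. *Let $\Pi\ge\delta P\otimes P$ with $0<\delta\le1$. Then*

$$(6.4)\qquad H(Z|X,\Omega)\le n\Delta,\qquad H(Z'|X',\Omega)\le n\Delta',$$

$$(6.5)\qquad \frac1nH(Z'|Z,\Omega)\ge G(\Pi,K)-\Delta,$$

*and*

$$(6.6)\qquad \sum_{x,x',y,y'}P(x)P(x')\Bigl|K(y,y'|x,x')-q(y,y')e^{\iota(x,y)+\iota(x',y')}\Bigr|\le\sqrt{\frac{2(\Delta+\Delta')}{\delta}}.$$

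PROOF. Apply (6.1) with $\psi=\sum_i\iota(X_i,Y_i)$, which is admissible by (2.1). This gives $I(X;Z|\Omega)\ge n\mathbf E\iota(\xi,\eta)$, and hence the first inequality in (6.4). The second follows in the same way. In particular, $\Delta,\Delta'\ge0$.

The pairs $(X_i,X_i')$ are independent and identically distributed, and they are independent of $\Omega$. Together with the convexity of mutual information in the channel, this yields

$$H(Z,Z'|\Omega)\ge I(X,X';Y,Y')\ge\sum_{i=1}^nI(X_i,X_i';Y_i,Y_i')\ge nI(\xi,\xi';\eta,\eta').$$

Subtracting $H(Z|\Omega)=n\Delta+n\mathbf E\iota(\xi,\eta)$ proves (6.5).

To prove (6.6), we construct a random set $S\subseteq\{1,\ldots,n\}$. Using new independent randomness, put $i$ into $S$ with probability

$$\frac{\delta P(X_i)P(X_i')}{\Pi(X_i,X_i')}.$$

The triples $(X_i,X_i',1_{\{i\in S\}})$ are independent and identically distributed, they are independent of $\Omega$, and $\mathbf P\{i\in S\}=\delta$. Given $i\in S$, the pair $(X_i,X_i')$ has distribution $P\otimes P$. If $\delta<1$, then given $i\notin S$ it has distribution $(\Pi-\delta P\otimes P)/(1-\delta)$, whose marginals are again $P$. Hence each of $X$ and $X'$ is independent of $(\Omega,S)$.

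The construction of $S$ uses neither $Z$ nor $Z'$. Therefore the conditional distribution of $(\xi,\xi',\eta,\eta')$ given $J\in S$ is

$$\nu(x,x',y,y')=P(x)P(x')K(y,y'|x,x').$$

By (6.3), its marginal in $(y,y')$ is $q$.

Set $V=(\Omega,S,(X_i,X_i')_{i\notin S})$ and $X_{S^c}=(X_i)_{i\notin S}$. Given $(\Omega,S)$, the coordinates of $X_{S^c}$ are independent with distribution $P$. By (6.1) and (2.1),

$$
\begin{aligned}
H(Z|V)&\le H(Z|\Omega,S)-I(X_{S^c};Z|\Omega,S)\\
&\le H(Z|\Omega)-\mathbf E\sum_{i\notin S}\iota(X_i,Y_i)\\
&=n\Delta+\mathbf E\sum_{i\in S}\iota(X_i,Y_i).
\end{aligned}
$$

The same argument applies to $Z'$. Adding the two bounds gives

$$(6.7)\qquad H(Z,Z'|V)\le n(\Delta+\Delta')+n\delta\sum\nu(x,x',y,y')\bigl(\iota(x,y)+\iota(x',y')\bigr).$$

Next, we bound the same entropy from below. Given $V$, the pairs $(X_i,X_i')$, $i\in S$, are independent with distribution $P\otimes P$. We apply (6.1) to these pairs and to $(Z,Z')$, with

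$$\psi=\sum_{i\in S}\log\frac{K(Y_i,Y_i'|X_i,X_i')}{q(Y_i,Y_i')}.$$

Here the ratio is defined to be one where $q$ vanishes. This function is admissible by (6.3), and it is finite almost surely. We obtain

$$(6.8)\qquad H(Z,Z'|V)\ge n\delta\sum\nu(x,x',y,y')\log\frac{K(y,y'|x,x')}{q(y,y')}.$$

Put $\nu^*(x,x',y,y')=P(x)P(x')q(y,y')e^{\iota(x,y)+\iota(x',y')}$. Inequalities (6.7) and (6.8) show that

$$\sum\nu\log\frac{\nu}{\nu^*}\le\frac{\Delta+\Delta'}{\delta}.$$

By (2.1), $\nu^*$ has total mass at most one. Place the missing mass on an additional point and apply Pinsker's inequality. This proves (6.6). $\square$

The second lemma treats the case in which the left-hand side of (6.6) vanishes.

LEMMA 6.2. *Let $\Pi$ have both marginals equal to $P$. Let $K$ be a channel of the form*

$$(6.9)\qquad K(y,y'|x,x')=q(y,y')e^{\iota(x,y)+\iota(x',y')}$$

*with a probability distribution $q$. Then $q$ is concentrated on $\mathcal Y_0^2$. If in addition $\mathbf E\iota(\xi',\eta')>0$ under the distribution $\Pi K$, then $G(\Pi,K)>0$.*

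PROOF. Sum (6.9) over $(y,y')$ and average with respect to $P\otimes P$. This gives $\sum q(y,y')\Lambda(y)\Lambda(y')=1$. Since $\Lambda\le1$, the first claim follows.

Put $M(y,y')=\sum_{x,x'}\Pi(x,x')e^{\iota(x,y)+\iota(x',y')}>0$. The pair $(\eta,\eta')$ has distribution $qM$. Given $(\eta,\eta')=(y,y')$ in the support of $q$, the pair $(\xi,\xi')$ has distribution

$$\Pi(x,x')e^{\iota(x,y)+\iota(x',y')}/M(y,y').$$

The quantity $G(\Pi,K)$ is the average relative entropy of this distribution with respect to $\Pi(x,x')e^{\iota(x,y)}$. The latter has total mass $\Lambda(y)=1$, so $G(\Pi,K)\ge0$.

Suppose that $G(\Pi,K)=0$. Then $e^{\iota(x',y')}=M(y,y')$ whenever $q(y,y')>0$ and $\Pi(x,x')>0$. Every $x'$ occurs in such a pair $(x,x')$, because $P$ is strictly positive. Thus $\iota(\cdot,y')$ is constant, and $\Lambda(y')=1$ forces the constant to be zero. Consequently $\mathbf E\iota(\xi',\eta')=0$, which proves the second claim. $\square$

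PROOF OF THEOREM 4.1. We first show that there are constants $\kappa,\gamma>0$, depending only on $P$, $\rho$ and $D$, such that every pair of descriptions with $\Pi\ge\delta P\otimes P$, $0<\delta\le1$, satisfies

$$(6.10)\qquad \Delta+\Delta'\le\kappa\delta\ \text{ and }\ \mathbf E\iota(\xi',\eta')\ge R(D)/2\quad\Longrightarrow\quad H(Z'|Z,\Omega)\ge\gamma n.$$

Suppose not, and choose a counterexample with $\kappa=\gamma=1/j$ for each $j\ge1$. The alphabets are finite, so along a subsequence $\Pi_j\to\Pi$, $K_j\to K$ and $q_j\to q$. By (6.6), the limit $K$ has the form (6.9). The inequality $\mathbf E\iota(\xi',\eta')\ge R(D)/2$ passes to the limit, so Lemma 6.2 gives $G(\Pi,K)>0$. On the other hand, (6.5) gives $G(\Pi_j,K_j)\le2/j$. This contradicts the continuity of $G$ and proves (6.10).

Now consider an $\varepsilon$-optimal scheme. Put

$$s=\frac{8\varepsilon}{\kappa},\qquad \delta=1-e^{-s}.$$

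We choose $\varepsilon_0\le\min\{1,\kappa/8,R(D)/2\}$ so small that, for all $\varepsilon\le\varepsilon_0$,

$$(6.11)\qquad 2\varepsilon+h(\delta)+\delta\log|\mathcal X|\le\gamma/2.$$

Since $s\le1$, we have $\delta\ge s/2=4\varepsilon/\kappa$.

Let $\tau$ be uniform on $[0,T]$ and independent of everything else. Set

$$\Omega=(\omega,\tau),\qquad (X,Z,Y)=(X_\tau,Z_\tau,Y_\tau),\qquad (X',Z',Y')=(X_{\tau+s},Z_{\tau+s},Y_{\tau+s}).$$

By stationarity, $(X,X')$ is independent of $\Omega$. We therefore have a pair of descriptions for $\Pi_\delta\ge\delta P\otimes P$.

By (2.5), for all sufficiently large $T$ both expected distortions are at most $D+\varepsilon/\lambda$. Hence (2.2) shows that $\mathbf E\iota(\xi,\eta)$ and $\mathbf E\iota(\xi',\eta')$ are at least $R(D)-\varepsilon\ge R(D)/2$. The bound on $k$ in (2.5) then gives $\Delta,\Delta'\le2\varepsilon$. Thus $\Delta+\Delta'\le\kappa\delta$, and (6.10) yields

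$$(6.12)\qquad H(Z'|Z,\Omega)\ge\gamma n.$$

To prove (a), let $p_i$ be the probability that $Z$ and $Z'$ differ in bit $i$. We use $h(p)\le p\log(1/p)+p\le2\sqrt p$ and the Cauchy–Schwarz inequality to get

$$\gamma n\le H(Z\oplus Z')\le\sum_{i=1}^kh(p_i)\le2\Bigl(k\sum_{i=1}^kp_i\Bigr)^{1/2}.$$

A bit in which $Z$ and $Z'$ differ is flipped during $(\tau,\tau+s]$. Any given time lies in this interval with probability at most $s/T$. Therefore

$$\frac sT\,\mathbf EF(T+s)\ge\sum_{i=1}^kp_i\ge\frac{\gamma^2n^2}{4k}.$$

Let $T\to\infty$ and use $k\log2\le n(R(D)+1)$. The write cost is at least

$$\frac{\gamma^2n}{4ks}\ge\frac{\gamma^2\kappa\log2}{32(R(D)+1)}\cdot\frac1\varepsilon.$$

To prove (b), we first show that most of the entropy in (6.12) is information about the old string $X$. Each $X_i'$ is determined by $X_i$, the indicator that its clock rang, and the last new symbol if it did. By (6.4) and (6.11),

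$$H(Z'|X,Z,\Omega)\le H(X'|X)+H(Z'|X',\Omega)\le n\bigl(h(\delta)+\delta\log|\mathcal X|+2\varepsilon\bigr)\le\gamma n/2.$$

Together with (6.12), this gives

$$(6.13)\qquad I(X;Z'|Z,\Omega)\ge\gamma n/2.$$

Let $U$ list the updates during $(\tau,\tau+s]$, with their positions, their new symbols and their times measured from $\tau$. In a probing scheme, $Z$ is determined by $\omega$ and the source up to time $\tau$. Hence $U$ is independent of $(X,Z,\Omega)$.

Let $A$ be the string of symbols read during the same interval, and let $|A|$ be its length. Then $Z'$ is a function of $(Z,\Omega,U,A)$. Given $(Z,\Omega,U)$, the answers received so far determine whether another symbol is read. The possible values of $A$ thus form a prefix-free set, and Kraft's inequality gives $H(A|Z,\Omega,U)\le\mathbf E|A|\cdot\log|\mathcal X|$. Consequently,

$$
\begin{aligned}
I(X;Z'|Z,\Omega)&\le I(X;Z',U|Z,\Omega)=I(X;Z'|Z,\Omega,U)\\
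&\le H(A|Z,\Omega,U)\le\frac sT\,\mathbf EN(T+s)\log|\mathcal X|.
\end{aligned}
$$

Combine this with (6.13) and let $T\to\infty$. The probe cost is at least

$$\frac{\gamma}{2s\log|\mathcal X|}=\frac{\gamma\kappa}{16\log|\mathcal X|}\cdot\frac1\varepsilon.\qquad\square$$

PROOF OF THEOREM 4.2. Since $\theta\ell\ge16$, we have $p\ge\theta\ell/16$. An update therefore reads at most

$$\lceil\ell/p\rceil\le16/\theta+1$$

symbols. It flips at most $1+\max\{b\lceil\ell/p\rceil,\lceil m/p\rceil\}$ bits. By (3.1) and (3.2), both quantities are at most $C/\varepsilon$.

The size of the memory satisfies

$$k\log2\le n(R(D)+\varepsilon/2)+\bigl(b\ell+\lceil\log_2(2pB)\rceil\bigr)\log2.$$

Here $\ell$ does not depend on $n$, and $2pB\le n$. The right-hand side is thus at most $n(R(D)+\varepsilon)$ for large $n$.

It remains to bound the distortion. Fix $t$ and condition on the times and positions of all updates. Every slot $j$, except possibly the one of the current phase, contains $f(\tilde X_j)$. Here $\tilde X_j$ consists of the symbols of block $j$ as they were last read, or of their initial values if they have not yet been read. The reading times are fixed by the conditioning, and different coordinates evolve independently. Hence $\tilde X_j\sim P^\ell$, and (3.2) applies.

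At most $2pB$ updates have occurred since any of these values was taken from the source. So the strings $\tilde X_j$ differ from the corresponding blocks of $X_t$ in at most $2pB\le\theta n/4$ positions altogether. The block of the current phase and the coordinates outside the blocks account for at most $2\ell$ further positions. Since $0\le\rho\le1$,

$$\mathbf E\rho_n(X_t,Y_t)\le D-\frac\theta2+\frac\theta4+\frac{2\ell}{n}.$$

This is at most $D$ for $n\ge8\ell/\theta$. $\square$

PROOF OF THEOREM 4.5. By (2.3), the channel $W\otimes W$ has the form (6.9) with $q=Q\otimes Q$. Under this channel,

$$\mathbf E\iota(\xi,\eta)=\mathbf E\iota(\xi',\eta')=I(\xi;\eta)=I(\xi,\xi';\eta)=R(D).$$

The chain rule and the Markov chain $\eta-\xi-\xi'-\eta'$ give

$$(6.14)\qquad G(\Pi,W\otimes W)=I(\xi,\xi';\eta'|\eta)=I(\xi';\eta'|\eta)=\Gamma(\Pi).$$

Lemma 6.2 shows that $\Gamma(\Pi)>0$. The function $\Gamma$ is continuous on a compact set, so it is bounded away from zero.

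For the upper bound we use the Berger–Tung coding scheme at a corner point of its rate region; see [2, 11] or Chapter 12 of [4]. For every $u>0$ and all large $n$, it provides:

- quantizers $Z=f_1(X)$ and $Z'=f_2(X')$, each with at most $e^{n(R(D)+u)}$ values and expected distortion at most $D+u$;
- a function of $Z'$ with at most $e^{n(\Gamma(\Pi)+u)}$ values which, together with $Z$, determines $Z'$ with error probability at most $u$.

Fano's inequality gives

$$\frac1nH(Z'|Z)\le\Gamma(\Pi)+u+u(R(D)+u)+\frac{\log2}{n}.$$

For $u\le\varepsilon$ the pair satisfies (2.7). Letting $n\to\infty$ and then $u\to0$ proves $C_\Pi(\varepsilon)\le\Gamma(\Pi)$.

Finally, suppose that the lower bound fails for some $\alpha>0$. Then there are $\Pi_j\ge\delta_jP\otimes P$ and $\varepsilon_j$ with $\varepsilon_j/\delta_j\to0$, and pairs of descriptions satisfying (2.7) with $\varepsilon=\varepsilon_j$, such that

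$$(6.15)\qquad \frac1{n_j}H(Z_j'|Z_j,\Omega_j)<\Gamma(\Pi_j)-\alpha.$$

By (2.2), we have $\Delta_j,\Delta_j'\le(1+\lambda)\varepsilon_j$. Pass to a subsequence along which $\Pi_j\to\Pi$, $K_j\to K$ and $q_j\to q$. By (6.6) and Lemma 6.2, $K$ has the form (6.9), and $q$ is concentrated on $\mathcal Y_0^2$. Since $K$ is a channel,

$$\sum_{y,y'\in\mathcal Y_0}q(y,y')e^{\iota(x,y)}e^{\iota(x',y')}=1\qquad(x,x'\in\mathcal X).$$

By (2.3), the distribution $Q\otimes Q$ solves the same linear system. Condition (4.1) makes the vectors $e^{\iota(\cdot,y)}$, $y\in\mathcal Y_0$, linearly independent, and hence also their tensor products. Therefore $q=Q\otimes Q$ and $K=W\otimes W$. Now (6.5) and (6.14) give

$$\liminf_{j\to\infty}\frac1{n_j}H(Z_j'|Z_j,\Omega_j)\ge\Gamma(\Pi).$$

Since $\Gamma(\Pi_j)\to\Gamma(\Pi)$, this contradicts (6.15). $\square$
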